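\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Def}{Definition}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}

\title{Global singular solutions of the perturbed Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper concerns the problem
\[
\partial_t^2u-\partial_x^2u+8\exp u=\varepsilon F,\qquad x\in\mathbb R,\ t\ge0,
\tag{0.1}
\]
\[
u|_{t=0}=\psi_0,\qquad \partial_tu|_{t=0}=\psi_1,
\tag{0.2}
\]
with data that have logarithmic singularities. The solution is then infinite on timelike lines, which have to be found along with it. We ask whether it exists, for how long, and how it can be approximated as $\varepsilon\to0$.

For $\varepsilon=0$ such solutions were described by Jorjadze, Pogrebkov and Polivanov [1] by means of Liouville's formula [2]. Singular solutions of the sinh-Gordon equation have been studied through its integrability [3,4]. For a general perturbation Kalyakin [5] constructed a formal asymptotic solution on a finite time interval. He assumed that the corrections are smooth apart from a pole, and he left existence open. His related papers treat other movable singularities [6] and nonsingular data [7]. The rigorous works [8--10] on exponential nonlinearities deal with analytic solutions near a prescribed singular surface, or with spacelike blow-up. We know of no existence theorem for a nonintegrable problem (0.1), (0.2) with timelike singular lines.

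Here we prove such a theorem. It is global in time, $\varepsilon$ need not be small, and the number of lines is arbitrary. We also give approximations of every order with error estimates, including cases where the assumption of [5] fails.

\bigskip
{\bf 1. Unperturbed equation ($\varepsilon=0$)}

Put $\xi=(t+x)/2$, $\eta=(t-x)/2$, so that $\partial_\xi=\partial_t+\partial_x$ and $\partial_\eta=\partial_t-\partial_x$. In place of $u$ we use a function $w$ that may change sign:
\[
u=-\ln(4w^2),\qquad \Gamma=\{w=0\}.
\tag{1.1}
\]
Liouville's solution corresponds to $w=r/(2\sqrt{r_+'r_-'})$, where $r=r_+(x+t)+r_-(x-t)$ and $r_\pm'>0$. This function is smooth. On $\Gamma$ it satisfies $w_\xi w_\eta=-1$, so $\Gamma$ is timelike. The quantities
\[
T=\tfrac14u_\xi^2-\tfrac12u_{\xi\xi}=\frac{w_{\xi\xi}}w,\qquad
\bar T=\tfrac14u_\eta^2-\tfrac12u_{\eta\eta}=\frac{w_{\eta\eta}}w
\tag{1.2}
\]
depend only on $\xi$ and only on $\eta$, respectively. Their sum and difference are the energy and momentum densities $\frac12(u_t^2+u_x^2)+8e^u-2u_{xx}$ and $u_tu_x-2u_{tx}$. The matching condition of [1,5] requires that these have no jump on $\Gamma$.

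We call the data {\it admissible} if $\psi_0=-\ln(4w_0^2)$ and $\psi_1=-2w_1/w_0$, where $w_0,w_1\in C^\infty(\mathbb R)$ and
\[
(w_0')^2-w_1^2=1,\quad w_1'=0\qquad\text{at every zero of }w_0.
\tag{1.3}
\]
The traces of Liouville's solutions have this form. Nothing is assumed at infinity. Put
\[
p_0=w_1+w_0',\quad q_0=w_1-w_0',\quad
m_0=\frac{1+p_0q_0}{w_0},\quad T_0=\frac{2p_0'+m_0}{w_0}.
\]
Both quotients are smooth by (1.3). Indeed, the zeros of $w_0$ are simple, the first numerator vanishes there, and the second equals $2p_0w_1'/w_0'=0$.

\bigskip
{\bf 2. Perturbed problem ($\varepsilon\ne0$)}

Let $F=F(x,t,u)$ be smooth and write $f=\varepsilon F$. We use two conditions, each with $c$ uniform for $(x,t)$ in compact sets:
\[
|\partial^\beta F|\le c\,e^{u/8}\quad(|\beta|\le2)\qquad\text{for }u\ge0,
\tag{2.1}
\]
\[
f\ge-c(1+|u|),\quad |f_x|+|f_t|\le c(1+|u|)\qquad\text{for }u\le0.
\tag{2.2}
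\]
Condition (2.2) puts no upper bound on $f$. Both conditions hold when $f$ is an arbitrary force $f(x,t)$, or $\pm u$, $\sin u$, $-u^3$, $e^{-\gamma u}$ with $\gamma>0$, or a combination of these with positive coefficients.

Off $\Gamma$ equation (0.1) is equivalent to
\[
w_{\xi\eta}=m-\tfrac12fw,\qquad wm-w_\xi w_\eta=1,
\tag{2.3}
\]
where the second relation defines $m$. Square brackets will mark total derivatives, and the subscripts $(\xi)$, $(\eta)$ will mark derivatives at fixed $u$. From (0.1) and (1.2) we get the balance law
\[
T_\eta=\tfrac12\big(u_\xi f-\partial_\xi[f]\big)=\partial_\xi[H]+K,
\tag{2.4}
\]
where
\[
P=\int_0^uf\,du,\qquad H=\tfrac12(P-f),\qquad K=-\tfrac12P_{(\xi)}.
\]
In general $T$ is now unbounded near $\Gamma$, so we impose the matching condition on its primitive. By a {\it triangle} we mean a closed characteristic triangle with base on $t=0$, possibly cut off by a line $t=\mathrm{const}$.

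\begin{Def}
A singular solution in a triangle, or in the half-plane $t\ge0$, is a function (1.1) such that $w\in C^1$, $w|_{t=0}=w_0$, $w_t|_{t=0}=w_1$, and:

(i) equation (0.1) holds off $\Gamma$ in the sense of distributions;

(ii) $m=(1+w_\xi w_\eta)/w$ extends continuously across $\Gamma$;

(iii) there are functions $a,J$, continuous everywhere, such that $J|_{t=0}=0$ and, off $\Gamma$,
\[
T=a_\xi,\qquad a_\eta=H+J,\qquad J_\xi=K;
\]
the same holds for $\bar T$ with $\xi$ and $\eta$ interchanged.
\end{Def}

By (2.4), such $a$ and $J$ always exist locally off $\Gamma$. The content of (iii) is their continuity across $\Gamma$: the lines neither emit nor absorb energy and momentum. For $\varepsilon=0$ it says that $T$ and $\bar T$ are the same functions on both sides, as in Section 1.

\begin{Th}
Let (2.1) and (2.2) hold, with $\varepsilon$ of any size. For all admissible data there is exactly one singular solution in the half-plane $t\ge0$. Its singular set consists of disjoint $C^2$ lines $x=X_j(t)$, $0\le t<\infty$, with $|X_j'|<1$, one from each zero of $w_0$.
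\end{Th}

Thus the lines never collide or reach the speed of light, and no new singularities appear.

{\bf Remark.} The lower bound in (2.2) cannot be relaxed to a higher power of $|u|$. Take $F=-(1+u^2)^{\sigma/2}$ with $\sigma>1$, any $\varepsilon>0$, and data that vanish on a long interval. Over this interval $u$ solves $u_{tt}=-8e^u+\varepsilon F$ and reaches $-\infty$ in finite time.

\begin{Th}
Assume only (2.1). Let $w_0,w_1$ be smooth in $(x,\varepsilon)$ and admissible for each $\varepsilon$. For every triangle $\Delta$ there are $\varepsilon_0,C>0$, with $C\varepsilon_0<1$, such that for $|\varepsilon|\le\varepsilon_0$ there is exactly one singular solution in $\Delta$, and
\[
\max_\Delta|w-w^{(\nu)}|\le(C|\varepsilon|)^{\nu+1},\qquad \nu=0,1,2,\dots
\tag{2.5}
\]
Here $w^{(0)}$ is the unperturbed solution. Each further approximation is found by two quadratures and linear ordinary differential equations, see (6.1).
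\end{Th}

The last theorem allows first derivatives in the perturbation. It justifies the expansions with smooth corrections considered in [5].

\begin{Th}
Let $F=w\,\Phi(x,t,w,w_\xi,w_\eta,m)$ with smooth $\Phi$, and let the data be as in Theorem 2. For every triangle $\Delta$ and small $|\varepsilon|$, system (2.3) has exactly one smooth solution in $\Delta$ with these data. The functions $T,\bar T$ are smooth across $\Gamma$, and $w$ and the singular lines depend smoothly on $\varepsilon$. Every formal power series in $\varepsilon$ with smooth coefficients that solves the problem is the Taylor series of this solution. The series converges if $\Phi$ is a polynomial in its last four arguments and the data do not depend on $\varepsilon$.
\end{Th}

\bigskip
{\bf 3. Regular problem for the singular solution}

In Sections 3--5 we assume $F=F(x,t,u)$ and (2.1). For a singular solution put
\[
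p=w_\xi,\quad q=w_\eta,\quad z=p-aw,\quad n=m-aq.
\]
The unimodular matrix with entries $w,p,q,m$ is familiar from the $SL(2,\mathbb R)$ description of the unperturbed equation [11]. The function $z$ is a quasi-derivative, as in the theory of Sturm--Liouville operators with singular potentials [12].

\begin{Lem}
The continuous functions $w,z,q,n,J,a$ satisfy, off $\Gamma$,
\[
\begin{aligned}
w_\xi&=p,& z_\xi&=-ap,& q_\xi&=m-\tfrac12fw,\\
n_\xi&=-am-\tfrac12fz,\qquad& J_\xi&=K,& a_\eta&=H+J,
\end{aligned}
\tag{3.1}
\]
with $p=z+aw$ and $m=n+aq$. They also satisfy
\[
w_\eta=q,\qquad z_\eta=n-(\tfrac12P+J)w,\qquad wn-zq=1.
\tag{3.2}
\]
After a constant is added to $a$, their values at $t=0$ are
\[
a=\int_0^x(\tfrac12T_0-\tfrac14P)\,dx,\quad J=0,\quad w=w_0,\quad q=q_0,\quad
z=p_0-aw_0,\quad n=m_0-aq_0.
\tag{3.3}
\]
\end{Lem}

{\bf Proof.} By (2.3), $p_\eta=q_\xi=m-fw/2$ and $wn-zq=wm-pq=1$. Put $v=p/w$ and $y=z/w=v-a$. The relation $a_\xi=T=v_\xi+v^2$ reads $y_\xi=-v^2$, which is the equation for $z_\xi$. Differentiating $z=p-aw$ in $\eta$ and using $H+f/2=P/2$ gives $z_\eta$. Differentiating $n=(1+zq)/w$ in $\xi$ gives $n_\xi$.

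At $t=0$ insert $z=p_0-aw_0$ into $2z_x=z_\xi-z_\eta$. This gives $a_x=T_0/2-P/4$ between the zeros of $w_0$, and $a$ is continuous at these zeros. $\square$

\medskip
For later use we record that off $\Gamma$
\[
y_\xi=-v^2=-(y+a)^2,\qquad y_\eta=w^{-2}-\tfrac12P-J.
\tag{3.4}
\]

The terms $fz$, $K$ and $H$ in (3.1) may be unbounded at $w=0$. We remove them by a change of unknowns. Regard $f,P,H,K$ as functions of $(x,t,w)$. By (2.1) they are $O(|w|^{-1/4})$ on bounded sets. For any such function $h$ put $h^\flat=\int_0^wh\,dw$, and set
\[
\hat n=n+\tfrac12f^\flat,\qquad \hat J=J+qK^\flat,\qquad \hat a=a+zH^\flat.
\]
Using $p-z=aw$, $1+pq=wm$ and $1+zq=wn$, we obtain
\[
\begin{aligned}
\hat n_\xi&=-am+\tfrac12\big(a\,wf+f^\flat_{(\xi)}\big),\\
\hat J_\xi&=m\,wK+(m-\tfrac12wf)K^\flat+qK^\flat_{(\xi)},\\
\hat a_\eta&=J+n\,wH+(n-\tfrac12wP-wJ)H^\flat+zH^\flat_{(\eta)}.
\end{aligned}
\]
Hence the vector $Y=(w,z,q,\hat n,\hat J,\hat a)$ solves a closed system
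\[
\mathcal DY=G^0(Y)+\varepsilon G^1(x,t,Y;\varepsilon),\qquad
\mathcal D=\mathrm{diag}(\partial_\xi,\partial_\xi,\partial_\xi,\partial_\xi,\partial_\xi,\partial_\eta),
\tag{3.5}
\]
where
\[
G^0=\big(z+\hat aw,\ -\hat a(z+\hat aw),\ \hat n+\hat aq,\ -\hat a(\hat n+\hat aq),\ 0,\ \hat J\big).
\]
The right side of (3.5) is continuous. By (ii), $\Gamma$ is transversal to the characteristics, so (3.5) holds across $\Gamma$ as well.

The right side is a polynomial in $Y$ and in functions $\phi$ of the form $wh$, $h^\flat$, $h^\flat_{(\xi)}$, $h^\flat_{(\eta)}$, with $h\in\{f,P,H,K\}$. Each $\phi$ is proportional to $\varepsilon$ and vanishes at $w=0$. By (2.1), $|\phi_w|\le C|\varepsilon||w|^{-1/4}$ on bounded sets. The mean of $|s|^{-1/4}$ over any interval with endpoint $w$ is at most $C|w|^{-1/4}$. Therefore, for bounded $x,t,Y,\tilde Y,\varepsilon$,
\[
|G^1(Y)|\le C,\qquad |G^1(Y)-G^1(\tilde Y)|\le C|w|^{-1/4}|Y-\tilde Y|.
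\tag{3.6}
\]
The weight in (3.6) involves only one of the two vectors.

\bigskip
{\bf 4. Uniqueness and local solvability}

\begin{Lem}
Let $w\in C^1[0,\ell]$ and $|w'|\le M$, and let $|w'|\ge1/M$ wherever $|w|\le1/M$. Then $\int_0^\ell|w|^{-1/2}\le C(M,\ell)$.
\end{Lem}

{\bf Proof.} On each component of $\{|w|<1/M\}$ the function $w$ is monotone, and the integral over that component is at most $4\sqrt M$. All but two of the components have length at least $2/M^2$. $\square$

\medskip
Since $pq=wm-1$, the lemma applies to a singular solution along the characteristics of both families. On each characteristic of a triangle,
\[
\int|w|^{-1/2}\,dt\le C,
\tag{4.1}
\]
where $C$ is controlled by $\max|Y|$ and the size of the triangle.

\begin{Lem}
Let $Y$ correspond to a singular solution in a triangle. Let $\tilde Y$ be continuous and satisfy (3.5), integrated along the characteristics with the initial values of $Y$, up to an error $\delta$. If $|Y|,|\tilde Y|\le M$, then $|Y-\tilde Y|\le C\delta$. The constant depends only on $M$, the size of the triangle, and the bounds for $|\varepsilon|$ and in (3.6).
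\end{Lem}

{\bf Proof.} Let $d(t)$ be the maximum of $|Y-\tilde Y|$ up to time $t$. By (3.6), (4.1) and the Cauchy--Schwarz inequality, $d(t)\le\delta+C(\int_0^td^2)^{1/2}$. Square this and apply Gronwall's lemma. $\square$

\medskip
With $\delta=0$ and (3.3), this proves uniqueness in every triangle.

For existence replace $f$ by $f_k=f\chi(u-k)$, $k\ge1$. Here $\chi$ is smooth, $\chi(s)=1$ for $s\le0$ and $\chi(s)=0$ for $s\ge1$. The corresponding $f_k,P_k,H_k,K_k$ are smooth functions of $(x,t,w)$, also at $w=0$. So (3.1), (3.3) becomes a smooth semilinear hyperbolic problem. It has a smooth solution for as long as that solution stays bounded.

This solution satisfies (3.2). Indeed, omit the index $k$ and put
\[
e_1=w_\eta-q,\qquad e_2=z_\eta-n+(\tfrac12P+J)w.
\]
Both vanish at $t=0$ by (3.3), and $wn-zq=1$ there. From (3.1) and the identity $w(\frac12\partial_\xi[P]+K)=-fp$ we find
\[
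\partial_\xi e_1=ae_1+e_2,\qquad \partial_\xi e_2=-a(ae_1+e_2),\qquad \partial_\xi(wn-zq)=0.
\]
Thus (3.2) holds, and with it (i), (ii) and the first half of (iii).

Next, for any smooth solution of (2.3) along which $f$ is smooth, differentiation of $wm-pq=1$ gives $qp_\xi=w(m_\xi+fp/2)$. Multiplying by $p$ we get
\[
p_\xi=Tw,\qquad T=mp_\xi-p(m_\xi+\tfrac12fp).
\tag{4.2}
\]
So $T$ is smooth across $\Gamma$, and by symmetry so is $\bar T$. The balance law for $\bar T$ then holds everywhere, which gives the second half of (iii). We have obtained singular solutions $w_k$ for the perturbations $f_k$. Let $Y_k$ be the corresponding vectors.

The bounds (3.6) are uniform in $k$. This has the following consequence.

\smallskip
$(*)$ {\it Fix a triangle $\Delta$. If $|Y_k|\le M$ on a segment of $\Delta\cap\{t=t_1\}$, then $Y_k$ exists and $|Y_k|\le M+1$ in the domain of determinacy of the segment for $t\le t_1+\theta(M)$. The number $\theta(M)>0$ does not depend on $k$, $t_1$ or the segment.}

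\smallskip
Call $\tau$ {\it regular} if, for large $k$, the $Y_k$ exist and are uniformly bounded in $\Delta\cap\{t\le\tau\}$. By $(*)$, small $\tau$ are regular.

Let $\tau$ be regular. The initial values of $Y_k$ converge uniformly. The right sides of (3.5) converge uniformly on bounded sets, because $|\phi_k-\phi|\le Ce^{-3k/8}$. By Lemma 3, $Y_k$ converges uniformly for $t\le\tau$ to some $Y$. In particular $w_k\to w$ in $C^1$ and $m_k\to m$ uniformly, which gives (i) and (ii).

By (4.1), $H_k$ and $K_k$ are bounded in $L^2$ along the characteristics, and so is the analogue of $K_k$ for $\bar T$. They converge uniformly away from $\Gamma$. Hence their integrals along the characteristics converge uniformly, and both halves of (iii) pass to the limit. So $w$ is a singular solution for $t\le\tau$.

\bigskip
{\bf 5. Continuation in time}

The energy density has no sign, so the usual energy estimate is not available. We use instead the monotonicity of $y$ in (3.4) and a bound for the number of zeros of $w$.

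\begin{Lem}
Assume (2.1) and (2.2). Let $\Delta_Q$ be the triangle with vertex $Q=(\xi_*,\eta_*)$, and let $w$ be a singular solution in $\Delta_Q\setminus\{Q\}$. Then $Y$ is bounded there.
\end{Lem}

{\bf Proof.} Let $N$ be the number of zeros of $w_0$ on the base. The set $\Gamma$ consists of disjoint timelike curves, and each can be traced back to the base. So every characteristic contains at most $N$ zeros of $w$ and splits into at most $N+1$ zero-free intervals.

Put $t_*=\xi_*+\eta_*$. Choose $0<L<\min(1,t_*)$ so small that $w\ne0$ on the side $\eta=\eta_*$ for $t\ge t_0=t_*-L$. A second smallness condition on $L$ appears in Step 2. We work in the compact set
\[
\Omega=\{\xi\le\xi_1,\ \eta\le\eta_*,\ t\ge t_0\},\qquad \xi_*-L<\xi_1<\xi_*.
\]
All integrals are taken over $\Omega$ or its sections. Constants $c$ depend only on $N$ and on the bounds (2.1), (2.2) for $f$ in $\Delta_Q$. Constants $C$ may also depend on $f$, on $L$ and on the solution at $t=t_0$. Neither kind depends on $\xi_1$. A star on a function marks its restriction to $\eta=\eta_*$.

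Let $h^+$ and $h^-$ denote the positive and negative parts of $h$. By (2.1) and (2.2),
\[
H^++P^++|K|\le c\big(1+(\ln^+|w|)^2+|w|^{-1/4}\big).
\]
No such bound is available for $H^-$. Define
\[
U=\max_\Omega\ln^+|w|,\qquad B=\iint|w|^{-1/2}d\xi\,d\eta,\qquad
E(\xi,\eta)=\int_{t_0-\xi}^{\eta}H^-\,d\eta'.
\]
Then $0\le E(\xi,\eta)\le E_*(\xi)$. Put also
\[
A(\xi)=c_1\int|w|^{-1/4}d\eta,\qquad \mu=C_1+c_2(LU^2+B).
\]
Integrate $J_\xi=K$ and $a_\eta=H+J$ from $t=t_0$. For suitable $c_1,c_2$ and $C_1\ge1$ we get
\[
|a+E|\le\mu+A,\qquad \int(\tfrac12P^++|J|)\,d\eta\le\mu+A,\qquad \int A^2d\xi\le\mu.
\tag{5.1}
\]
The function $y_*$ is finite, and $y_*'=-v_*^2$. Enlarging $C_1$, we may assume that $|y_*|\le\mu$ at $t=t_0$. Then $y_*\le\mu$ throughout.

\smallskip
{\it Step 1. Estimate of $B$.} Let $\Lambda\ge2\mu$. Call $\xi$ {\it bad} if $A(\xi)>\Lambda/2$ or $E_*(\xi)>3\Lambda$, and {\it good} otherwise. By (5.1), the first inequality holds on a set of measure at most $2/\Lambda$. Where only the second holds,
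\[
-v_*=E_*-(a_*+E_*)-y_*\ge2\Lambda-y_*.
\]
So this set has measure at most $\int v_*^2(2\Lambda-y_*)^{-2}d\xi\le1/\Lambda$.

For good $\xi$ we have $|a|\le4\Lambda$. If also $|y|\ge8\Lambda$, then $-y_\xi/y^2\ge1/4$ by (3.4). Since $y$ is monotone on each zero-free interval of a line $\eta=\mathrm{const}$, such points fill at most $1/\Lambda$ of that interval. Thus on every line $\eta=\mathrm{const}$
\[
\mathrm{mes}\{\xi:\ |y|\ge8\Lambda\}\le(N+4)/\Lambda.
\tag{5.2}
\]
On a section with good $\xi$, the second equation in (3.4) and (5.1) give
\[
\int_{|y|<8\Lambda}w^{-2}d\eta\le16(N+1)\Lambda+\Lambda.
\]
So the part of this section where $|y|<8\Lambda$ and $|w|<1/\Lambda$ has length at most $c/\Lambda$.

Altogether, the area of $\{|w|<1/\Lambda\}$ is at most $c/\Lambda$ for every $\Lambda\ge2\mu$. Hence $B\le c\sqrt\mu$. By the definition of $\mu$,
\[
\mu\le C+cLU^2.
\tag{5.3}
\]

{\it Step 2. Estimate of $U$.} On a line $\eta=\mathrm{const}$ consider
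\[
\rho=\max\Big(|w|,\frac{|z|}{4\lambda}\Big),\qquad \lambda(\xi)=\max(8\mu,-y_*(\xi)).
\]
The function $\lambda$ is nondecreasing. The function $\rho$ is Lipschitz, and it is positive because $wn-zq=1$. Almost everywhere
\[
(\ln\rho)_\xi=v\quad\text{if }|y|\le4\lambda,\qquad
(\ln\rho)_\xi=-\frac{av}y-\frac{\lambda'}\lambda\quad\text{if }|y|>4\lambda.
\]
Since $E_*=y_*-v_*+(a_*+E_*)$, (5.1) gives
\[
|a|\le E_*+\mu+A\le y_*+|v_*|+2\mu+2A.
\tag{5.4}
\]
So the zero-free side controls $a$ on all the parallel lines. There are two ranges of $\xi$.

{\it First range: $y_*>-8\mu$.} Here $\lambda=8\mu$ and $\int v_*^2\,d\xi\le9\mu$. By (5.4), $\|a\|_{L^2}\le5\sqrt\mu+3\sqrt L\mu$. On each zero-free interval $y_\xi=-v^2$ gives
\[
\int_{|y|\le32\mu}v^2d\xi\le64\mu,\qquad
\int_{|y|>32\mu}\frac{v^2}{y^2}\,d\xi\le\frac1{16\mu}.
\]
By the Cauchy--Schwarz inequality, $\ln\rho$ grows in this range by at most $c(1+\sqrt{L\mu})$.

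{\it Second range: $y_*\le-8\mu$.} Here $\lambda=-y_*$ and $\lambda'=v_*^2$. Now (5.4) gives $|a|+\frac34\lambda\le|v_*|+2A$, hence
\[
(|a|+\tfrac34\lambda)^2\le2\lambda'+8A^2.
\tag{5.5}
\]
Divide by $\lambda^2$ and integrate from $\xi$ to $\xi_1$. As $\lambda\ge8\mu$ and $\int A^2\le\mu$, we find
\[
(\xi_1-\xi)\lambda(\xi)\le6.
\tag{5.6}
\]
In particular, this range is shorter than $1/\mu$.

Where $|y|>4\lambda$, (5.5) yields
\[
-\frac{av}y=-a-\frac{a^2}y\le|a|+\frac{a^2}{4\lambda}
\le\frac{(|a|+\frac34\lambda)^2}{2\lambda}\le\frac{\lambda'}\lambda+\frac{4A^2}\lambda.
\]
These points add at most $1/2$ to $\ln\rho$.

Where $|y|\le4\lambda$, we use the sign of $E$ to write $v=y+a\le y+\mu+A$. The integral of $\mu+A$ over the range is at most $2$. If $|y|\le4\lambda$ at a point $\xi'$, then $y\le4\lambda(\xi')$ on the rest of that zero-free interval. By (5.6), $y$ contributes at most $24$ per interval. So $\ln\rho$ grows by at most $c$ in the second range.

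At $t=t_0$ we have $\rho\le C$. The two ranges and (5.3) give
\[
U\le C+c\sqrt{L\mu}\le C+cLU.
\]
The last constant $c$ does not depend on $L$, so we may fix $L$ with $cL\le1/2$. Then $U$, $\mu$ and $B$ are at most $C$.

\smallskip
{\it Step 3. The remaining unknowns.} Since $w$ is bounded, $|f|+|H|+|K|\le C|w|^{-1/4}$. Hence $|a|\le C(1+A)$ and $\int a^2d\xi\le C$. Along the lines $\eta=\mathrm{const}$ the pair $(w,z)$ solves a linear system whose coefficients are bounded in $L^1$. So $1/C\le|w|+|z|\le C$.

It follows that $|y|\ge1/(C|w|)$ where $|w|$ is small, and (5.2) gives $\int|w|^{-1/4}d\xi\le C$. Thus $J$ is bounded. So are $q$ and $n$, which by (3.1) solve a linear system with coefficients and right sides bounded in $L^1$.

Finally, $wn-zq=1$ shows that $|w_\eta|=|q|\ge1/C$ where $|w|$ is small. Lemma 2 gives $A\le C$, so $a$ is bounded. All these bounds are independent of $\xi_1$. Letting $\xi_1\to\xi_*$ completes the proof. $\square$

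\medskip
{\bf Proof of Theorem 1.} Fix a triangle $\Delta$ and let $t_*$ be the supremum of the regular $\tau$ not exceeding its height. Section 4 gives a singular solution for $t<t_*$.

Take $Q\in\Delta$ on the line $t=t_*$. By Lemma 4, $|Y|\le M$ in $\Delta_Q\setminus\{Q\}$. Choose $t_1<t_*$ with $t_*-t_1<\theta(M+1)$. Since $Y_k\to Y$ uniformly at $t=t_1$, for large $k$ we have $|Y_k|\le M+1$ on a fixed neighbourhood of $\Delta_Q\cap\{t=t_1\}$ in $\Delta\cap\{t=t_1\}$. By $(*)$, the $Y_k$ exist and are uniformly bounded in a neighbourhood of $Q$ in $\Delta$.

Finitely many such neighbourhoods cover $\Delta\cap\{t=t_*\}$. Hence $t_*$ is the height of $\Delta$ and is regular. By uniqueness, the solutions in different triangles fit together.

On $\Gamma$ we have $w_x^2=1+w_t^2$. So $\Gamma$ is locally a graph $x=X(t)$ with $|X'|<1$. Being closed, it extends from each of its points to all $t\ge0$, and different lines cannot meet. On $\Gamma$ also $p=z$ and $q=-1/z$, whence $X'=(1-z^2)/(1+z^2)$. By (3.1) and (3.2), $z\in C^1$, so $X\in C^2$. $\square$

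\bigskip
{\bf 6. Justification of the asymptotics}

{\bf Proof of Theorem 2.} Let $Y^{(0)}$ correspond to the unperturbed solution, and put $M=\max_\Delta|Y^{(0)}|+1$. Cut $F$ off for large negative $u$, without changing it for $|w|\le M$. Then (2.2) holds and Theorem 1 gives a solution $Y$.

By (3.3), $Y-Y^{(0)}=O(\varepsilon)$ at $t=0$. As long as $|Y|\le M$, Lemma 3 with $\tilde Y=Y^{(0)}$ gives $|Y-Y^{(0)}|\le C|\varepsilon|$. For small $\varepsilon$, continuity in $t$ extends this bound to all of $\Delta$. So the cut-off does not act, and $Y$ solves the original problem.

Define the approximations by
\[
\mathcal DY^{(\nu+1)}=G^0(Y^{(\nu+1)})+\varepsilon G^1(x,t,Y^{(\nu)};\varepsilon),
\tag{6.1}
\]
with the same initial values as $Y$, and let $w^{(\nu)}$ be the first component of $Y^{(\nu)}$. The system is triangular. Its last two equations give $\hat J$ and $\hat a$ by quadratures. The first four are then linear ordinary differential equations in $\xi$.

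If $|Y^{(\nu)}-Y|\le1$, it follows that $Y^{(\nu+1)}$ is bounded by a constant independent of $\nu$ and $\varepsilon$. Subtract (3.5) from (6.1). By (3.6), (4.1) and Gronwall's lemma,
\[
\max_\Delta|Y^{(\nu+1)}-Y|\le C|\varepsilon|\max_\Delta|Y^{(\nu)}-Y|.
\]
Induction gives (2.5). $\square$

\medskip
Write $\delta_\nu=(C|\varepsilon|)^{\nu+1}$. Then (2.5) gives
\[
\big|u+\ln\big(4(w^{(\nu)})^2\big)\big|\le4\delta_\nu/|w|\qquad\text{where }|w|\ge2\delta_\nu.
\]
Moreover $w_x^2\ge1-wm$, so $|w_x|$ is bounded below near $\Gamma$, uniformly in $\varepsilon$. Applying the theorem in a slightly larger triangle, we see that the zeros of $w^{(\nu)}$ locate the singular lines to within $O(\delta_\nu)$. These are the two approximations sought in [5], now with bounds for the true error.

\medskip
{\bf Proof of Theorem 3.} Now $f=\varepsilon w\Phi$. By (2.3), (4.2) and the first equality in (2.4), a smooth solution satisfies
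\[
\begin{gathered}
w_\xi=p,\qquad p_\xi=Tw,\qquad q_\xi=m-\tfrac12fw,\qquad m_\xi=Tq-\tfrac12fp,\\
T_\eta=-\tfrac12\varepsilon\big(3p\Phi+w\,\partial_\xi[\Phi]\big).
\end{gathered}
\tag{6.2}
\]
Here $\partial_\xi[\Phi]$ is expressed through the first four equations. The initial values are $w_0$, $p_0$, $q_0$, $m_0$ and $T_0-f/2$.

Conversely, take a solution of (6.2) with these values, and put $e_1=w_\eta-q$ and $e_2=p_\eta-m+fw/2$. Both vanish at $t=0$, and
\[
\partial_\xi e_1=e_2,\qquad \partial_\xi e_2=Te_1,\qquad \partial_\xi(wm-pq)=0.
\]
So (2.3) holds. By (4.2) and its mirror image, $T$ and $\bar T$ are smooth.

System (6.2) is a smooth semilinear hyperbolic system. At $\varepsilon=0$ it is solvable in all of $\Delta$, since $T$ is then known and the other equations are linear. Hence for small $\varepsilon$ it has a unique solution in $\Delta$, smooth in $(x,t,\varepsilon)$. The lines are smooth in $\varepsilon$ because $w_x\ne0$ on them. If $\Phi$ is a polynomial and the data are fixed, the Picard iterations converge uniformly for small complex $\varepsilon$, so the solution is holomorphic in $\varepsilon$.

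Formula (4.2) involves no division. Therefore a formal solution of (2.3) with smooth coefficients is also a formal solution of (6.2). Its coefficients solve, one after another, the same linear Cauchy problems as the Taylor coefficients of the true solution. So the two series coincide. $\square$

\medskip
{\bf Remark.} It is assumed in [5] that each correction to $u$ has the form $V-2W/r$ with smooth $V,W$. Let us see what this requires at the first step; the computation is the usual resonance condition of the Painlev\'e test.

Let $w$ be an unperturbed solution, and suppose that $F=O(|w|^{-1/4})$ along it. Under the assumption, the first correction $w^1$ to $w$ is smooth. The linearization of (2.3) shows that $Fw^2$ is smooth, and hence so is $F$. The function $\omega=w^1_{\xi\xi}-Tw^1$ satisfies
\[
w\omega_\eta-q\omega=-\tfrac12\partial_\xi[Fw^2].
\]
So $\omega$ vanishes on $\Gamma$, and the left side equals $w^2(\omega/w)_\eta=O(w^2)$. This forces $F=0$ on $\Gamma$.

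Thus the assumption fails for $F=1$, $-u$, $-u^3$ and $\sin u$, all of which are covered by Theorems 1 and 2. On the other hand, let $F$ be a smooth function of $(x,t,w,p,q)$ for which the assumption holds along all unperturbed solutions. Then $F$ vanishes on $\{w=0,\ pq=-1\}$. Hence
\[
F=w\Phi_1+(1+pq)\Phi_2=w(\Phi_1+m\Phi_2)
\]
with smooth $\Phi_1,\Phi_2$, and Theorem 3 applies.

\bigskip
{\bf Conclusion.} Under conditions (2.1) and (2.2), the perturbed Liouville equation has a unique singular solution for all time, whatever the size of the perturbation. Its singular lines stay timelike and disjoint. For small $\varepsilon$, the solution and the lines are given on each triangle by the convergent scheme (6.1). We do not claim that the exponent $1/8$ in (2.1) is optimal. Perturbations containing derivatives are treated only in the class of Theorem 3, which does not include the damping $F=-u_t$.

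\end{document}
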